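\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\AL}{\mathcal{A}_\Lambda}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\title{Rotational Stokes waves as principal eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Hur's theorem that a global connected set of periodic
gravity waves exists on infinitely deep water with general vorticity.
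The slope of the streamlines is sought as the principal eigenfunction of a linear
Steklov problem whose coefficients depend on the wave.
This gives a fixed point equation for a compact map on a space of continuous
functions, to which the Leray--Schauder continuation theorem applies directly.
No approximate problems, Fredholm theory or local bifurcation are needed, and the
waves are monotone by construction.
As a supplement, the wave speed is shown to be bounded along the continuum, so
that the waves must approach stagnation.
\end{abstract}

\maketitle

\section{Introduction}

Consider a two-dimensional, infinitely deep body of water that lies below a free
surface and moves under gravity. Its velocity $\mathbf u$ and pressure $P$ obey
\[
\dv\mathbf u=0,\qquad
\mathbf u_t+(\mathbf u\cdot\nabla)\mathbf u=-\nabla P-(0,g).
\]
The surface is carried by the flow, the pressure on it is constant, and
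$\mathbf u$ vanishes at great depth. A \emph{Stokes wave} is a symmetric periodic
traveling wave with one crest and one trough in each period.

For irrotational flow, Levi-Civita \cite{LC} constructed small Stokes waves by
taking the direction of the flow and the logarithm of its speed as unknowns.
Krasovskii \cite{Kra} and Keady and Norbury \cite{KN} obtained large ones from
the positivity of an integral operator; see the survey \cite{Tol}.

With vorticity, the usual unknown is the height function of Dubreil-Jacotin
\cite{DJ}. In finite depth, Constantin and Strauss \cite{CS04} found a global
continuum by combining a degree for nonlinear Fredholm maps, a nodal analysis,
and a priori estimates for nonlinear oblique derivative problems. Wahl\'en and
Weber \cite{WW} later put the finite-depth problem in the form ``identity plus
compact'' by means of a conformal map.

The deep-water theory is due to Hur \cite{Hur06,Hur11}. There the linearized
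operator is not Fredholm in the H\"older spaces used. Hur therefore regularizes
the equation, carries out local bifurcation, global bifurcation and nodal
analysis for each regularized problem, and passes to the limit with Whyburn's
lemma. The most recent treatment known to us is that of Gui, Wang, Yang and Zhang
\cite{GWYZ}. It allows jumps in the vorticity and replaces the degree by analytic
global bifurcation, but it retains the regularization and the limit.

\medskip
\noindent{\bf The main result.}
We give a direct proof of the main theorem of \cite{Hur11}, restated below as
Theorem~\ref{T:main}. It provides a connected set of Stokes waves along which
either the wave speed is unbounded or the flow approaches stagnation.
Section~\ref{S:speed}, which is not needed for that proof, shows that the first
alternative never occurs. Such a bound is posed as an open problem in
\cite{Hur11}, and we know of no earlier proof.

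\medskip
\noindent{\bf Ideas of the proof.}
The unknowns are the slope $s$ of the streamlines and a function $b$ which
measures the speed of the flow. They satisfy a first-order elliptic system whose
coefficient matrix $A$ depends on $s$ and $b$ but not on their derivatives.
Eliminating $b$ gives
\[
\dv(A\nabla s)=0\ \text{ in a half-cylinder},\qquad
A\nabla s\cdot n=gs\ \text{ on its top}.
\]
For a Stokes wave, $s$ is odd and has one sign on a half period. So $s$ should be
the principal odd eigenfunction of this Steklov problem, with eigenvalue $g$.
We freeze $A$, compute the principal eigenfunction and its conjugate function,
and look for a fixed point, using the size of $s$ as the parameter.

This choice removes each of the steps listed above. Odd functions satisfy
Poincar\'e's inequality on the half-cylinder, so the infinite depth does no harm.
Principal eigenfunctions are positive, so no nodal pattern has to be propagated.
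At parameter zero the map takes its values in a line, so its degree is that of an
increasing function of one variable. Finally, the map acts on continuous
functions, so the only a priori bounds required are in the maximum norm.

Several ingredients are borrowed. The unknowns are a rotational counterpart of
Levi-Civita's, and the use of positivity follows \cite{Kra,KN}. The divergence
structure of the height equation was exploited in \cite{CS11}. The maximum
principle for $b$ appears in \cite{Var} and \cite[Section~5.1]{Hur11}. Freezing
coefficients in planar elliptic problems goes back to \cite{LS,BN}, and fixed
points of a frozen first eigenfunction were used for quasilinear Dirichlet
problems by Boccardo \cite{Boc}. No result about water waves is assumed below.

\section{Formulation and the main result}

We state the problem and the theorems, and then pass to a first-order system.
Throughout, $g,L>0$ and $\alpha\in(0,1)$ are fixed, $k=\pi/L$, and H\"older norms
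are taken over the whole domain.

\subsection{The stream function formulation}
Let $\Omega_\eta=\{y<\eta(x)\}$ and $S_\eta=\{y=\eta(x)\}$. In a frame moving
with speed $c>0$, write the velocity as $(\psi_y,-\psi_x)$. Given a vorticity
function $\gamma$, the problem is
\begin{equation}\label{E:stream}
\begin{aligned}
&\psi_y<0 &&\text{in }\overline\Omega_\eta,\\
&-\Delta\psi=\gamma(\psi) &&\text{in }\Omega_\eta,\\
&\psi=0,\quad |\nabla\psi|^2+2gy=0 &&\text{on }S_\eta,\\
&\nabla\psi\to(0,-c) &&\text{as }y\to-\infty,\text{ uniformly in }x.
\end{aligned}
\end{equation}
A \emph{solution triple} $(c,\eta,\psi)$ is a solution which is even and
$2L$-periodic in $x$ and of class $C^{3+\alpha}$. Since $\psi$ grows linearly,
this means $\eta\in C^{3+\alpha}(\R)$ and
$\nabla\psi\in C^{2+\alpha}(\overline\Omega_\eta)$. The triple is \emph{trivial}
if it does not depend on $x$. Put
\[
\Gamma(p)=\int_0^p\gamma(-p')\,dp',\qquad
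\Gamma_{\inf}=\inf_{p\le0}\Gamma(p),\qquad
\Gamma_\infty=\lim_{p\to-\infty}\Gamma(p).
\]

The variables $q=x$ and $p=-\psi$ carry the fluid and its surface to
\[
R=(\R/2L\mathbb Z)\times(-\infty,0),\qquad T=(\R/2L\mathbb Z)\times\{0\}.
\]
The \emph{height function} is $h(q,p)=y$. We write
$R^-=(-L,0)\times(-\infty,0)$, and ``even'' and ``odd'' refer to $q$ unless
stated otherwise. For $\lambda>-2\Gamma_{\inf}$ there is a trivial solution with
$c^2=\lambda+2\Gamma_\infty$ and height function
\[
h_{tr}(p;\lambda)=\int_0^p\frac{dp'}{a(p';\lambda)}-\frac{\lambda}{2g},
\qquad a(p;\lambda)=(\lambda+2\Gamma(p))^{1/2}.
\]
As in \cite{Hur11}, triples with different fluid domains are compared through
their height functions. Thus connectedness refers to the pairs
\begin{equation}\label{E:topology}
(c,w)\in\R\times C^{3+\alpha}(\Rb),\qquad
w=h-h_{tr}(\cdot\,;c^2-2\Gamma_\infty).
\end{equation}

\subsection{The main results}

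\begin{theorem}[Hur {\cite[Theorem 2.1]{Hur11}}]\label{T:main}
Let $\gamma\in C^{1+\alpha}([0,\infty))$ satisfy $\gamma(r)=O(r^{-2-2\rho})$ as
$r\to\infty$ for some $\rho>0$, and
\begin{equation}\label{E:hyp}
\int_{-\infty}^0\Big(2(2\Gamma-2\Gamma_{\inf})^{3/2}
+k^2(2\Gamma-2\Gamma_{\inf})^{1/2}\Big)e^{2p}\,dp<g.
\end{equation}
Then there is a connected set $\CC$ of solution triples of \eqref{E:stream} with
the following properties.
\begin{enumerate}
\item Exactly one member of $\CC$ is trivial.
\item For some sequence $(c_j,\eta_j,\psi_j)$ in $\CC$,
\[
\text{either}\quad c_j\to\infty\quad\text{or}\quad
\sup_{\overline\Omega_{\eta_j}}\partial_y\psi_j\to0.
\]
\item For every nontrivial member, $\eta_x$ and $\psi_x$ are positive for
$-L<x<0$ and negative for $0<x<L$. In particular, each period contains a single
crest, at $x=0$, and a single trough, at $x=\pm L$.
\end{enumerate}
\end{theorem}

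The other assertions of Hur's theorem (evenness, periodicity, regularity and
$\psi_y<0$) are part of the definition of a solution triple. The word ``exactly''
in (i) keeps the trivial family itself from satisfying the statement. The
hypotheses of Theorem~\ref{T:main} are in force from now on.

\begin{theorem}\label{T:speed}
The speed $c$ is bounded on the set $\CC$ constructed below. Hence the second
alternative in Theorem~\ref{T:main}{\rm(ii)} holds.
\end{theorem}

\subsection{Reformulation: a first-order system}
Let $X$ be the Banach space of pairs $(s,b)$ of continuous functions on $\Rb$,
with $s$ odd and $b$ even, that tend to zero uniformly as $p\to-\infty$. For
$z=(\lambda,s,b)\in\R\times X$ let $\|z\|=|\lambda|+\sup|s|+\sup|b|$ and
\[
Q=\lambda+2\Gamma(p)+2b.
\]
On the open set $\OO=\{z:\inf_R Q>0\}$ define
\begin{equation}\label{E:A}
m=\Big(\frac{1+s^2}{Q}\Big)^{1/2},\qquad
A_z=\begin{pmatrix} m^{-1}&-s\,m^{-2}\\ -s\,m^{-2}&(1+s^2)\,m^{-3}\end{pmatrix}.
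\end{equation}
The matrix $A_z$ is positive definite, with determinant $m^{-4}$. The system to be
solved is
\begin{equation}\label{E:system}
(b_p,-b_q)=A_z\nabla s\ \text{ in }R,\qquad b_q=-gs\ \text{ on }T.
\end{equation}

\begin{lemma}[Recovery of the wave]\label{L:wave}
Let $z\in\OO$ solve \eqref{E:system}, with $s,b\in C^{2+\alpha}(\Rb)$. Then there
is a solution triple of \eqref{E:stream} with
\[
c^2=\lambda+2\Gamma_\infty,\qquad \nabla h=(s,m),\qquad
\nabla\psi=(s/m,-1/m),\qquad|\nabla\psi|^2=Q.
\]
Moreover, $b$ has mean zero on every circle $p=\mathrm{const}$. In particular
$\lambda+2\Gamma_{\inf}\ge\inf Q>0$.
\end{lemma}

\begin{proof}
Differentiating $(1+s^2)/m^2=\lambda+2\Gamma+2b$ in $q$ gives
\[
-b_q=-s\,m^{-2}s_q+(1+s^2)\,m^{-3}m_q .
\]
So the second component of the equation in $R$ says that $m_q=s_p$. The first
then says that $b_p=(s/m)_q$. Hence the mean of $b$ does not depend on $p$, and
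it vanishes because $b\to0$. Thus $\lambda+2\Gamma$ is the mean of $Q$.

Since $m_q=s_p$ and $s$ is odd and periodic, there is an even periodic $h$ with
$\nabla h=(s,m)$. On $T$ we have $(Q+2gh)_q=2(b_q+gs)=0$, and we fix the additive
constant in $h$ so that $Q+2gh=0$ there. As $m$ lies between positive constants,
we may define $\eta=h(\cdot,0)$ and $\psi(q,h(q,p))=-p$, and these have the
required regularity. Now
\[
\partial_x=\partial_q-(s/m)\,\partial_p,\qquad\partial_y=m^{-1}\partial_p .
\]
Therefore $\nabla\psi=(s/m,-1/m)$, $|\nabla\psi|^2=Q$, and
\[
\Delta\psi=(s/m)_q-\tfrac12Q_p=b_p-(\Gamma'+b_p)=-\gamma(\psi).
\]
The conditions on $S_\eta$ hold by construction. The condition at infinity follows
from $s,b\to0$.
\end{proof}

\section{The linear eigenvalue problem}

In this section the coefficients are frozen. For $\Lambda\ge1$, let $\AL$ be the
set of continuous symmetric matrix fields on $\Rb$ with eigenvalues in
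$[1/\Lambda,\Lambda]$, even diagonal entries and odd off-diagonal entries. We give
$\AL$ the maximum norm. Let $\HH$ be the space of odd functions in $H^1(R)$, and
set
\begin{equation}\label{E:sigma}
\sigma(A)=\inf\Big\{\int_RA\nabla u\cdot\nabla u:\ u\in\HH,\ \int_Tu^2=1\Big\}.
\end{equation}
Odd functions satisfy Poincar\'e's inequality $k^2\int u^2\,dq\le\int u_q^2\,dq$
on each circle. Hence
\[
\int_Tu^2=\int_R2uu_p\le k^{-1}\int_R|\nabla u|^2\qquad(u\in\HH),
\]
with equality for $u=e^{kp}\sin kq$. It follows that
$k/\Lambda\le\sigma(A)\le k\Lambda$.

We use Meyers' estimate \cite{Mey}. Let $A$ be a measurable symmetric matrix field
on a unit disc $B$, with eigenvalues in $[1/\Lambda,\Lambda]$, and let $B'$ be the
concentric disc of radius $1/2$. There are $r>2$ and $C$, depending only on
$\Lambda$, such that every $H^1$ solution of $\dv(A\nabla u-F)=0$ in $B$ satisfies
\begin{equation}\label{E:meyers}
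\|\nabla u\|_{L^r(B')}\le C\big(\|u\|_{H^1(B)}+\|F\|_{L^r(B)}\big).
\end{equation}

\begin{lemma}[Principal eigenfunction]\label{L:eigen}
Let $A\in\AL$.
\begin{enumerate}
\item Exactly one minimizer $u=u_A$ in \eqref{E:sigma} is positive in $R^-$. It
satisfies
\begin{equation}\label{E:weak}
\int_RA\nabla u\cdot\nabla\varphi=\sigma(A)\int_Tu\varphi
\qquad\text{for all }\varphi\in H^1(R).
\end{equation}
\item There is exactly one $v=v_A$ with $(v_p,-v_q)=A\nabla u$ and $(u,v)\in X$.
For some $\mu\in(0,1)$ and $\kappa,C>0$ depending only on $\Lambda$ and $L$,
\begin{equation}\label{E:est}
\|(u,v)\|_{C^\mu(\Rb)}\le C,\qquad|u|+|v|\le Ce^{\kappa p}.
\end{equation}
\item The map $A\mapsto(\sigma(A),u_A,v_A)$ from $\AL$ to $\R\times X$ is
continuous and has relatively compact range.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Minimizers.} A minimizer $u$ exists, by Poincar\'e's inequality and the
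compactness of the trace map $\HH\to L^2(T)$. It satisfies \eqref{E:weak} for odd
$\varphi$. For even $\varphi$ both sides vanish by parity. In particular
$\dv(A\nabla u)=0$, so on the half-plane covering $R$ there is a function $v$,
unique up to a constant, with $(v_p,-v_q)=A\nabla u$. By parity $v$ is even about
both $q=0$ and $q=L$, and hence periodic.

\emph{Decay.} For $t\le0$ let $E(t)=\int_{p<t}|\nabla u|^2$, so that
$E(0)\le k\Lambda^2$. Taking $\varphi=u\min\{1,(t-p)_+\}$ in \eqref{E:weak} gives
\[
\Lambda^{-1}E(t-1)\le\Lambda\int_{t-1<p<t}|u|\,|\nabla u|
\le\Lambda k^{-1}\big(E(t)-E(t-1)\big).
\]
Thus $E(t-1)\le\Lambda^2(k+\Lambda^2)^{-1}E(t)$, and so $E(t)\le Ce^{2\kappa t}$.

\emph{H\"older estimate.} We claim that
\begin{equation}\label{E:Lr}
\|\nabla u\|_{L^r(t-1<p<t)}\le Ce^{\kappa t}\qquad\text{for }t=0,-1,-2,\dots.
\end{equation}
For $t\le-1$ this follows from \eqref{E:meyers} with $F=0$, Poincar\'e's
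inequality and the decay of $E$. For $t=0$ let $F(q,p)=(0,\sigma(A)u(q,0))$. Then
\eqref{E:weak} reads $\int_R(A\nabla u-F)\cdot\nabla\varphi=0$ for all $\varphi$
with compact support in $\Rb$. Extend $u,A_{11},A_{22}$ evenly in $p$, and extend
$A_{12},F$ oddly in $p$. The equation $\dv(A\nabla u-F)=0$ then holds across $T$.
Since $\|u\|_{L^r(T)}\le C\|u\|_{H^1(R)}$, estimate \eqref{E:meyers} again gives
\eqref{E:Lr}.

Now $|\nabla v|\le\Lambda|\nabla u|$. By Morrey's inequality, with $\mu=1-2/r$,
the $C^\mu$ seminorms of $u$ and $v$ on $\{t-1\le p\le t\}$ are at most
$Ce^{\kappa t}$. Hence $u$ and $v$ have limits as $p\to-\infty$. The limit of $u$
is zero because $u$ is odd, and we choose the constant in $v$ to make its limit
zero. This gives \eqref{E:est}.

\emph{Sign and uniqueness.} The odd extension of $|u|$ from $R^-$ is also a
minimizer, and so it is a nonnegative weak solution in $R^-$. By the strong
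maximum principle \cite[Theorem~8.19]{GT} it is positive there. Thus every
minimizer has a strict sign in $R^-$. Every nonzero solution of \eqref{E:weak} in
$\HH$ is a multiple of a minimizer. These solutions therefore span only a line,
since otherwise one of them would vanish at a point of $R^-$. This proves (i)
and (ii).

\emph{Continuity.} The range is relatively compact by \eqref{E:est} and the
Arzel\`a--Ascoli theorem. If $A_j\to A$ in $\AL$, then $\sigma(A_j)\to\sigma(A)$
by \eqref{E:sigma}. Let $(u,v)$ be the limit in $X$ of a subsequence of
$(u_{A_j},v_{A_j})$. Along this subsequence the gradients converge weakly in
$L^2(R)$. So $u$ satisfies \eqref{E:weak}, $\int_Tu^2=1$ and $u\ge0$ in $R^-$, and
$(v_p,-v_q)=A\nabla u$. By uniqueness $(u,v)=(u_A,v_A)$.
\end{proof}

\section{Existence theory}

We now write \eqref{E:system} as a fixed point equation and continue its
solutions from a shear flow.

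\subsection{The fixed point equation}
The set $\OO$ is the increasing union of the bounded open sets
\[
\OO_n=\{z\in\R\times X:\ \|z\|<n,\ \inf Q>1/n\}.
\]
The map $z\mapsto A_z$ is continuous from $\overline{\OO}_n$ into $\AL$ for some
$\Lambda=\Lambda(n)$. For $\tau\ge0$ and $z=(\lambda,s,b)\in\OO$ define
\[
\Phi(\tau,z)=\big(\lambda+g-\sigma(A_z),\ \tau u_{A_z},\ \tau v_{A_z}\big).
\]
By Lemma~\ref{L:eigen}(iii), $\Phi$ is continuous and has relatively compact range
on each set $[0,N]\times\overline{\OO}_n$. The equation $z=\Phi(\tau,z)$ means
\begin{equation}\label{E:fixed}
\sigma(A_z)=g,\qquad s=\tau u_{A_z},\qquad b=\tau v_{A_z},
\end{equation}
and it implies
\begin{equation}\label{E:tau}
\tau=\|s\|_{L^2(T)}\le\sqrt{2L}\,\|z\|.
\end{equation}

\begin{lemma}[The starting point]\label{L:start}
The map $\Phi(0,\cdot)$ has exactly one fixed point $z_0=(\lambda_0,0,0)$ in
$\OO$. For all large $n$, the Leray--Schauder degree
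$\deg(I-\Phi(0,\cdot),\OO_n,0)$ equals $1$.
\end{lemma}

\begin{proof}
The map takes its values in the line $\{s=b=0\}$, which meets $\OO$ where
$\lambda>-2\Gamma_{\inf}$. On this line $I-\Phi(0,\cdot)$ is the continuous
function $\sigma_0(\lambda)-g$, where
\[
\sigma_0(\lambda)=\sigma\big(\diag(a,a^3)\big),\qquad a=a(p;\lambda).
\]
The function $\sigma_0$ is strictly increasing, because $a$ is strictly increasing
in $\lambda$ and the infimum \eqref{E:sigma} is attained. It tends to infinity with
$\lambda$, because $\inf_pa$ does. The trial function $L^{-1/2}e^p\sin kq$ gives
\[
\sigma_0(\lambda)\le\int_{-\infty}^0(a^3+k^2a)\,e^{2p}\,dp,
\]
and by \eqref{E:hyp} this is less than $g$ for $\lambda$ near $-2\Gamma_{\inf}$.
So $\sigma_0-g$ has exactly one zero $\lambda_0$. By the reduction property, the
degree is the Brouwer degree of $\sigma_0-g$ on the interval
$(1/n-2\Gamma_{\inf},n)$. It equals $1$ once this interval contains $\lambda_0$.
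\end{proof}

\subsection{Global continuation}
We use the continuation theorem of Leray and Schauder \cite{LS,Maw} in the
following form. Let $U$ be a bounded open subset of a Banach space, and let $\Phi$
be a continuous map from $[0,N]\times\overline U$ into that space, with relatively
compact range. Suppose that $z_0\in U$ is the only fixed point of $\Phi(0,\cdot)$
in $\overline U$, and that $\deg(I-\Phi(0,\cdot),U,0)\ne0$. Then some connected
set of solutions of $z=\Phi(\tau,z)$ contains both $(0,z_0)$ and a point with
$\tau=N$ or $z\in\partial U$.

Let $\KK$ be the connected component of $(0,z_0)$ in the set of solutions
$(\tau,z)\in[0,\infty)\times\OO$ of \eqref{E:fixed}.

\begin{proposition}[Global continuum]\label{P:global}
There is no $n$ with $\KK\subset[0,\infty)\times\OO_n$.
\end{proposition}

\begin{proof}
For large $n$, apply the continuation theorem with $U=\OO_n$ and $N>n\sqrt{2L}$.
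The case $\tau=N$ is excluded by \eqref{E:tau}. So $\KK$ contains a point with
$z\in\partial\OO_n$.
\end{proof}

\section{Properties of the waves}

It remains to show that the points of $\KK$ are smooth monotone waves, and to
interpret Proposition~\ref{P:global}.

\subsection{Regularity, monotonicity and bounds}
We use the Schauder estimate for the conormal problem \cite{ADN,Lie}. Let $\nu>0$
be a noninteger, let $A\in C^\nu(\Rb)$ be uniformly elliptic, and let
$f\in C^\nu(T)$. If a bounded $u\in H^1(R)$ satisfies
$\int_RA\nabla u\cdot\nabla\varphi=\int_Tf\varphi$ for all $\varphi\in H^1(R)$,
then $u\in C^{1+\nu}(\Rb)$ and
\begin{equation}\label{E:schauder}
\|u\|_{C^{1+\nu}(\Rb)}\le C\big(\sup|u|+\|f\|_{C^\nu(T)}\big).
\end{equation}
Here $C$ depends only on $\nu$, $L$, the ellipticity constant and
$\|A\|_{C^\nu}$. The estimate is local, so the unboundedness of $R$ plays no role.

\begin{lemma}[Regularity]\label{L:reg}
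Each $(\tau,z)\in\KK$ solves \eqref{E:system} and yields a solution triple through
Lemma~\ref{L:wave}. The triple depends continuously on $(\tau,z)$ in the sense of
\eqref{E:topology}.
\end{lemma}

\begin{proof}
We work on the relatively open part of $\KK$ where $z\in\OO_n$, with constants
depending on $n$. By \eqref{E:est} and \eqref{E:tau}, the pair $(s,b)$ is bounded
in $C^\mu(\Rb)$ and $|s|+|b|\le Ce^{\kappa p}$. Suppose that $(s,b)$ is bounded in
$C^\nu$, where $\nu\le2+\alpha$. Then so is $A_z$, because
$\Gamma\in C^{2+\alpha}$. By \eqref{E:schauder} with $f=gs$, the function $s$ is
bounded in $C^{1+\nu}$. So is $b$, because $(b_p,-b_q)=A_z\nabla s$. Taking
$\nu=\mu,\ \alpha,\ 1+\alpha,\ 2+\alpha$ in turn, we find that $(s,b)$ is bounded
in $C^{3+\alpha}(\Rb)$. Now \eqref{E:weak} gives $-b_q=(A_z\nabla s)_2=gs$ on $T$,
so \eqref{E:system} holds.

By interpolation, $(s,b)\in C^{2+\alpha}(\Rb)$ depends continuously on $z$. The
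same is then true of $\nabla w=(s,\,m-1/a)\in C^{2+\alpha}(\Rb)$. Finally,
$w=-b/g$ on $T$ and
\[
|w_p|\le C(|s|+|b|)\le Ce^{\kappa p}.
\]
So $w$ is bounded, and by dominated convergence it depends continuously on $z$ in
the maximum norm. The speed $c=(\lambda+2\Gamma_\infty)^{1/2}$ is continuous as
well.
\end{proof}

\begin{lemma}[Monotonicity]\label{L:mono}
If $(\tau,z)\in\KK$ and $\tau>0$, then $s>0$ for $-L<q<0$ and $p\le0$.
\end{lemma}

\begin{proof}
For $p<0$ this is Lemma~\ref{L:eigen}(i). Suppose that $s$ vanishes at a point of
$T$ with $-L<q<0$. There $s_q=0$, and $s_p<0$ by Hopf's lemma. This contradicts
$(A_z\nabla s)_2=gs=0$.
\end{proof}

\begin{lemma}[A priori bound]\label{L:bound}
Given $M,\delta>0$, there is an $n$ such that $z\in\OO_n$ for every
$(\tau,z)\in\KK$ whose wave satisfies $c\le M$ and $\psi_y\le-\delta$.
\end{lemma}

\begin{proof}
We have $0<\lambda\le M^2-2\Gamma_\infty$ and $m\le1/\delta$. By \eqref{E:A},
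\[
Q\ge\delta^2,\qquad|s|\le\sqrt Q/\delta .
\]
So it suffices to bound $b$ from above. On $T$,
\[
\big|(\sqrt Q)_q\big|=|b_q|/\sqrt Q=g|s|/\sqrt Q\le g/\delta .
\]
As $b$ has mean zero, $Q=\lambda$ at some point of $T$. Hence
$\sqrt Q\le\sqrt\lambda+gL/\delta$ on $T$, which bounds $b$ there.

Solving \eqref{E:system} for $\nabla s$ gives $m^4A_z\nabla b=(-s_p,s_q)$, so
$\dv(m^4A_z\nabla b)=0$. The limit of $b$ at infinity is zero, which is its mean
on $T$. The maximum principle therefore gives
\begin{equation}\label{E:max}
\min_Tb\le b\le\max_Tb\qquad\text{in }R.
\end{equation}
This completes the proof.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $\CC$ be the set of triples obtained from $\KK$. It is connected by
Lemma~\ref{L:reg}. The only point of $\KK$ with $\tau=0$ is $(0,z_0)$, and it
gives a trivial solution. For $\tau>0$ we have $\eta_x=s(\cdot,0)$ and
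$\psi_x=s/m$, with $s$ odd. So Lemma~\ref{L:mono} proves (i) and (iii).

If (ii) failed, there would be $M,\delta>0$ with $c\le M$ and $\psi_y\le-\delta$
throughout $\CC$. Lemma~\ref{L:bound} would then contradict
Proposition~\ref{P:global}.
\end{proof}

\begin{remark}
The function space in the arXiv version of \cite{Hur11}, though not the statement
of the theorem, also requires $w\to0$ as $p\to-\infty$. This cannot be imposed.
The mean of $w$ on $T$ is zero, and the mean of $Q$ on each circle is $a^2$. For a
nontrivial wave, Jensen's inequality then shows that $w_p=m-1/a$ has positive
mean. So $w$ tends to a negative constant. Compare the choice of topology in
\cite{GWYZ}.
\end{remark}

\section{A bound for the wave speed}\label{S:speed}

This section is a supplement. Its first step rests on the equation
$\dv(|\nabla\psi|^2\nabla\theta)=0$ for the flow angle $\theta$, which is familiar
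from \cite{HN}. Its second step starts from the flux identity that is used in
\cite[Section~5.1]{Hur11} for $\gamma\le0$.

\begin{proof}[Proof of Theorem~\ref{T:speed}]
Take a nontrivial wave in $\CC$. We may assume that $\lambda+2\Gamma_{\inf}\ge1$.
Let $\Omega^+$ and $S^+$ be the parts of $\Omega_\eta$ and $S_\eta$ with $0<x<L$,
and let $V_0$ and $V_1$ be the values of $\sqrt Q$ at the crest and at the trough.
On $T$ the function $Q=-2g\eta$ has minimum $V_0^2$, maximum $V_1^2$ and mean
$\lambda$. Constants below depend only on $g$, $L$ and $\gamma$.

\emph{The crest.} Take $\varphi=\theta=\arctan s$ in the weak equation
\eqref{E:weak} for $s$. By \eqref{E:A},
$A_z\nabla s\cdot\nabla\theta=Q(\theta_x^2+\theta_y^2)\,m$, and
$m\,dq\,dp=dx\,dy$. With $d\ell$ denoting arc length, we obtain
\[
\int_{\Omega^+}Q\,(\theta_x^2+\theta_y^2)\,dx\,dy
=g\int_{S^+}\theta\sin\theta\,d\ell\le g\int_{S^+}\theta^2\,d\ell .
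\]
Since $\eta$ decreases on $(0,L)$, the two components of the outward unit normal
to $S^+$ have sum at least $1$. For the same reason, each horizontal section of
$\Omega^+$ is an interval of length at most $L$ that begins at $x=0$. As $\theta$
vanishes on the vertical sides and at infinity, we have
$\|\theta\|\le(2L/\pi)\|\theta_x\|$ in $L^2(\Omega^+)$, and
\[
\int_{S^+}\theta^2\,d\ell
\le\int_{\Omega^+}2\theta(\theta_x+\theta_y)\,dx\,dy
\le2L\int_{\Omega^+}(\theta_x^2+\theta_y^2)\,dx\,dy .
\]
Hence $\inf Q\le2gL$. By \eqref{E:max}, $Q\ge V_0^2+2\Gamma_{\inf}$. So $V_0\le C$.

\emph{The trough.} Integrating $-\Delta\psi=\gamma(\psi)$ over $\Omega^+$ gives
\begin{equation}\label{E:flux}
\begin{split}
cL+\int_{\Omega^+}\gamma(\psi)\,dx\,dy&=\int_{S^+}|\nabla\psi|\,d\ell\\
&\ge\int_0^L\sqrt{-2g\eta}\,|\eta_x|\,dx=\frac{V_1^3-V_0^3}{3g}.
\end{split}
\end{equation}
The part of $\Omega^+$ above the level $y=\eta(L)$ has area at most
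$LV_1^2/(2g)$. To treat the part below, note that $s=0$ and $s_q\ge0$ on the line
$q=L$. There $b_p=s_q/m\ge0$, so $b\ge0$ and
$\psi_y^2=Q\ge\lambda+2\Gamma_{\inf}\ge1$. Since $\psi_x<0$ in $\Omega^+$, it
follows that
\[
\psi(x,y)\ge\psi(L,y)\ge\eta(L)-y\qquad\text{for }0<x<L,\ y<\eta(L).
\]
As $|\gamma(r)|\le C(1+r)^{-2}$, we conclude that
$\int_{\Omega^+}|\gamma(\psi)|\le C(1+V_1^2)$. Also
$c^2=\lambda+2\Gamma_\infty\le V_1^2+2\Gamma_\infty$. So \eqref{E:flux} gives
$V_1^3\le C(1+V_1^2)$. Thus $V_1$ is bounded, and so is $c$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis and L. Nirenberg, \emph{Estimates near the
boundary for solutions of elliptic partial differential equations satisfying
general boundary conditions. I}, Comm. Pure Appl. Math. \textbf{12} (1959),
623--727.

\bibitem{BN} L. Bers and L. Nirenberg, \emph{On linear and non-linear elliptic
boundary value problems in the plane}, Convegno Internazionale sulle Equazioni
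Lineari alle Derivate Parziali (Trieste, 1954), Cremonese, Rome, 1955, 141--167.

\bibitem{Boc} L. Boccardo, \emph{Positive eigenfunctions for a class of
quasi-linear operators}, Boll. Un. Mat. Ital. B (5) \textbf{18} (1981), 951--959.

\bibitem{CS04} A. Constantin and W. Strauss, \emph{Exact steady periodic water
waves with vorticity}, Comm. Pure Appl. Math. \textbf{57} (2004), 481--527.

\bibitem{CS11} A. Constantin and W. Strauss, \emph{Periodic traveling gravity
water waves with discontinuous vorticity}, Arch. Ration. Mech. Anal. \textbf{202}
(2011), 133--175.

\bibitem{DJ} M.-L. Dubreil-Jacotin, \emph{Sur la d\'etermination rigoureuse des
ondes permanentes p\'eriodiques d'ampleur finie}, J. Math. Pures Appl. \textbf{13}
(1934), 217--291.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order}, Springer, Berlin, 2001.

\bibitem{GWYZ} C. Gui, J. Wang, W. Yang and Y. Zhang, \emph{Bifurcation analysis
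of Stokes waves with piecewise smooth vorticity in deep water}, arXiv:2511.03973.

\bibitem{HN} F. Hamel and N. Nadirashvili, \emph{Shear flows of an ideal fluid and
elliptic equations in unbounded domains}, Comm. Pure Appl. Math. \textbf{70}
(2017), 590--608.

\bibitem{Hur06} V. M. Hur, \emph{Global bifurcation theory of deep-water waves
with vorticity}, SIAM J. Math. Anal. \textbf{37} (2006), 1482--1521.

\bibitem{Hur11} V. M. Hur, \emph{Stokes waves with vorticity}, J. Anal. Math.
\textbf{113} (2011), 331--386. Numbering refers to arXiv:0911.5542.

\bibitem{KN} G. Keady and J. Norbury, \emph{On the existence theory for
irrotational water waves}, Math. Proc. Cambridge Philos. Soc. \textbf{83} (1978),
137--157.

\bibitem{Kra} Yu. P. Krasovskii, \emph{On the theory of steady-state waves of
finite amplitude}, U.S.S.R. Comput. Math. Math. Phys. \textbf{1} (1962),
996--1018.

\bibitem{LS} J. Leray and J. Schauder, \emph{Topologie et \'equations
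fonctionnelles}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{51} (1934), 45--78.

\bibitem{LC} T. Levi-Civita, \emph{D\'etermination rigoureuse des ondes
permanentes d'ampleur finie}, Math. Ann. \textbf{93} (1925), 264--314.

\bibitem{Lie} G. M. Lieberman, \emph{Oblique Derivative Problems for Elliptic
Equations}, World Scientific, 2013.

\bibitem{Maw} J. Mawhin, \emph{Leray--Schauder degree: a half century of
extensions and applications}, Topol. Methods Nonlinear Anal. \textbf{14} (1999),
195--228.

\bibitem{Mey} N. G. Meyers, \emph{An $L^p$-estimate for the gradient of solutions
of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa (3)
\textbf{17} (1963), 189--206.

\bibitem{Tol} J. F. Toland, \emph{Stokes waves}, Topol. Methods Nonlinear Anal.
\textbf{7} (1996), 1--48.

\bibitem{Var} E. Varvaruca, \emph{On the existence of extreme waves and the Stokes
conjecture with vorticity}, J. Differential Equations \textbf{246} (2009),
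4043--4076.

\bibitem{WW} E. Wahl\'en and J. Weber, \emph{Large-amplitude steady gravity water
waves with general vorticity and critical layers}, Duke Math. J. \textbf{173}
(2024), 2197--2258.

\end{thebibliography}

\end{document}
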